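\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\title{Classical multi-valued solutions to Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper determines how smooth a branch set must be for
multi-valued solutions of $\det(D^2u)=f$ to be classical away from it.
For harmonic functions the question does not arise: the branches of
$\mathrm{Re}\sqrt z$, or of any multi-valued harmonic function, are smooth
off the branch set. For the Monge-Amp\`ere equation in dimension $n\ge3$
there is Pogorelov's solution
$$
h(x_1)\,|(x_2,\dots,x_n)|^{2-\frac2n},
$$
and a singular segment of this kind may join two points of the branch set
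$\Gamma$.

Caffarelli and Li constructed finitely valued viscosity solutions branched
along a topological $(n-2)$-sphere \cite[Theorems 1.1 and 1.2]{CL}. They
obtained classical solutions when $\Gamma$ bounds a hyperplane section of a
smooth strictly convex body, $u=0$ on $\Gamma$, and the outer boundary
values are large \cite[Theorem 2.1]{CL}. In that situation a singular
segment would force $u$ to vanish on the flat disc spanned by $\Gamma$,
which is impossible by \cite{C3}.

We remove these restrictions. For every closed $C^{1,1}$ submanifold
$\Gamma$ of codimension two (any knot or link in $\R^3$, for instance),
every finite cover of its complement, and all smooth data, the Dirichlet
problem has classical solutions. The main result, Theorem \ref{reg}, says
that the solution with prescribed strictly convex values on $\Gamma$ is
smooth whenever $\Gamma$ and these values are $C^{1,\omega}$, with a
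modulus of continuity satisfying
\begin{equation}\label{O}
\int_0^1\Big(\frac r{\omega(r)}\Big)^{\frac{n-2}2}\frac{dr}r=\infty .
\end{equation}
Theorem \ref{sing} shows that (\ref{O}) is also necessary, even for zero
values on a small perturbation of a round sphere. Thus
$\omega(r)=r|\log r|^\sigma$ suffices exactly when $\sigma\le 2/(n-2)$, and
no class $C^{1,\alpha}$ with $\alpha<1$ suffices. We also prove a sharp
solvability alternative, in bounded domains and in $\R^n$, and construct
smooth solutions with a triple point and the affine monodromy of
\cite[Theorem 7.1]{CL}, where viscosity solutions were obtained.

The Perron construction of \cite{CL} has been carried over to other
equations; see Dai and Bao \cite{DB}. The closest regularity results we
know concern single-valued solutions. Jin and Xiong \cite{JX} proved strict
convexity outside the convex hull of $\Gamma$, and Mooney \cite{M2} showed
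that singular segments do occur inside it when $\Gamma$ is finite. Rakshit
and Sen \cite{RS} constructed solutions that are smooth off the
$(n-2)$-skeleton of a convex polytope, or off a star of segments in $\R^3$.
They exclude singular segments by using smooth data on flat faces in
Mooney's proof \cite{M1} of the theorem of \cite{C3}. Our argument starts
from the same count of volumes of sections. The new ingredients are a
differential inequality which turns that count into (\ref{O}), a matching
subsolution, and the treatment of curved branch sets on covers, where $u$
is only locally convex.

Equations and inequalities for $\det(D^2u)$ are understood in the sense of
Alexandrov, and all sub- and supersolutions are locally convex. The
standard facts we use are listed as (F1)--(F4) in the Appendix.

\section{Finitely valued solutions with prescribed values on $\Gamma$}

Let $D\subset\R^n$, $n\ge3$, be a bounded strictly convex domain. Let
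$\Gamma\subset D$ be a nonempty compact set with
$\mathcal H^{n-1}(\Gamma)=0$, and let $K$ be its convex hull. We consider an
arbitrary covering
$$
\pi:M\to D\setminus\Gamma
$$
with $k<\infty$ sheets. Since $D\setminus K$ is simply connected, the part
of $M$ above it consists of $k$ copies of it, whose points we write as
$(x,i)$. We attach $\partial D\times\{i\}$ to the $i$-th copy and call the
union of these boundaries $\partial'M$. The cyclic covers $M_k$ of
\cite{CL} are the basic examples.

Let $\varphi_1,\dots,\varphi_k\in C^0(\partial D)$, $g\in C^0(\Gamma)$, and
$f\in C^0(M)$ with $0<a\le f\le b$. For $\beta\in\R$ we look for a locally
convex $u\in C^0(M\cup\partial'M)$ with
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\det(D^2u)=f&\mbox{in } M,\\
u=\varphi_i&\mbox{on }\partial D\times\{i\},\ 1\le i\le k,\\
u(z)\to g(p)-\beta&\mbox{as }\pi(z)\to p\in\Gamma .
\end{array}\right.
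\end{equation}

\begin{thm}\label{ex}
Suppose that $g=G|_\Gamma$, where $G\in C^0(\overline D)$ is convex and
$\det(D^2G)\ge b$. Put $\beta_0=\max_i\max_{\partial D}(G-\varphi_i)$. Then
there is a real number $\beta_*\le\beta_0$ such that (\ref{P}) has a
solution if and only if $\beta\ge\beta_*$. The solution is unique, and
$u\ge G\circ\pi-\beta$ if $\beta\ge\beta_0$.
\end{thm}

\noindent{\bf Proof.} We first show, as in \cite[Theorem 1.2]{CL}, that
(\ref{P}) is uniquely solvable if some subsolution $\underline u$ takes the
prescribed values on $\partial'M$ and $\Gamma$. Let $v$ belong to the class
$\mathcal S$ of Lemma \ref{perron}, let $z\in M$, and put $x=\pi(z)$. The
radial projection from $x$ is Lipschitz on $\Gamma$, so almost every line
through $x$ misses $\Gamma$. The corresponding chord of $D$ lifts through
$z$, and $v$ is convex on the lift. Hence
$v\le\Lambda:=\max_i\max\varphi_i$.

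Given $p\in\Gamma$, choose $p_j\to p$ on such lines. Apply convexity
between $p_j$ and the end of the chord beyond $x$, and let $j\to\infty$.
This gives, with $C$ independent of $v$,
\begin{equation}\label{lip}
v(z)\le g(p)-\beta+C|\pi(z)-p| .
\end{equation}
If $x$ is close to $\xi\in\partial D$, take a chord through $x$ parallel to
a supporting hyperplane at $\xi$. By strict convexity this chord shrinks to
$\xi$ as $x\to\xi$. So $v(x,i)\le\varphi_i(\xi)+o(1)$, uniformly in $v$.
Lemma \ref{perron}, with $\phi=|\pi|^2$, now gives a unique solution $u$,
and $u\ge\underline u$.

Let $\beta\ge\beta_0$. Let $\chi_i$ and $\zeta$ be the convex functions in
$D$ with Hessian determinant $b$ and boundary values $\varphi_i$ and $0$
respectively. For large $A$ we have $\chi_i+A\zeta<G-\beta$ near $K$ for
all $i$. The function equal to $G-\beta$ above $K$, and to
$\max\{G-\beta,\chi_i+A\zeta\}$ on the $i$-th copy of $D\setminus K$, is a
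subsolution with the prescribed values.

The set $I$ of those $\beta$ for which a solution $u_\beta$ exists thus
contains $[\beta_0,\infty)$. It is an interval, because convex combinations
of solutions are subsolutions. It is bounded below, because
$u_\beta\le\Lambda$. Finally $|u_\beta-u_{\beta'}|\le|\beta-\beta'|$ by
Lemma \ref{perron}(i). So $u_\beta$ converges uniformly as $\beta$
decreases to $\beta_*=\inf I$, and $\beta_*\in I$. \eop

\section{Classical solutions when $\Gamma$ is not planar}

Throughout, $\omega:[0,\infty)\to[0,\infty)$ is continuous, concave and
nondecreasing, and vanishes exactly at $0$. We put $\psi(r)=r\omega(r)$, so
that $\psi(\lambda r)\le\lambda^2\psi(r)$ for $\lambda\ge1$. A map is
$C^{1,\omega}$ if its derivative has modulus of continuity $C\omega$. We
make two hypotheses.
\begin{itemize}
\item[(H1)] For every $p\in\Gamma$, with at most one exception, there is a
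$C^{1,\omega}$ map $\gamma$ from a ball about $0$ in $\R^{n-2}$ into
$\Gamma$ such that $\gamma(0)=p$, $D\gamma(0)$ is injective, and
$g\circ\gamma\in C^{1,\omega}$.
\item[(H2)] Either $\Gamma$ lies on the boundary of a strictly convex
domain, or $g$ is strictly convex in the following sense: for each
$p\in\Gamma$ there is an affine function $\ell_p$ with
\begin{equation}\label{lp}
\ell_p(p)=g(p),\qquad \ell_p<g\ \mbox{ on }\Gamma\setminus\{p\}.
\end{equation}
\end{itemize}
Note that (H1) allows $\Gamma$ to be disconnected, to cross itself, and to
have a triple point.

\begin{thm}\label{reg}
Let $D,\Gamma,M,f$ be as in Section 1, and let $\partial D$ and
$\varphi_1,\dots,\varphi_k$ be $C^{1,\alpha}$ with $1-\frac2n<\alpha\le1$.
Assume (H1) and (H2), with $\omega$ satisfying (\ref{O}). Then any solution
$u$ of (\ref{P}) is locally strictly convex. If $f\in C^\infty(M)$, then
$u\in C^\infty(M)$.
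\end{thm}

The proof depends on the following lemma. We write points of $\R^n$ as
$(t,y,s)\in\R\times\R^{n-2}\times\R$.

\begin{lem}\label{osgood}
Let $v\ge0$ be a convex function near the origin with
$\det(D^2v)\ge a>0$ and $v(t,y,0)\le C\psi(|y|)$. Then the integral in
(\ref{O}) is finite.
\end{lem}

\noindent{\bf Proof.} Fix a small $\rho>0$, let
$Z=\{|t|\le\rho,\ |y|\le\rho,\ |s|\le\rho\}$, and define
$$
m(\lambda)=\max_Z\,(\lambda s-v),\qquad\lambda\ge0 .
$$
This function is convex and nonnegative, vanishes at $0$, and tends to
infinity. Let $\lambda_0$ be its largest zero. For $\lambda>\lambda_0$
define $r=r(\lambda)$ by $\psi(r)=m(\lambda)$. Then $r$ increases
continuously from $0$ to $\rho$ on a bounded interval
$(\lambda_0,\lambda_1)$.

Let $\lambda$ be a point of this interval at which $m$ is differentiable,
and let the maximum be attained at $x_\lambda\in Z$. The $s$-coordinate of
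$x_\lambda$ is $m'(\lambda)$. Consider the cone with vertex $x_\lambda$ and
base $\{|t|\le\rho,\ |y|\le r,\ s=0\}$. The convex function $v-\lambda s$
is at least $-m$ in $Z$, equals $-m$ at the vertex, and is at most $Cm$ on
the base. So $|v-\lambda s|\le Cm$ in the cone, and (F2) gives
$r^{n-2}m'\le Cm^{n/2}$. Since $m=r\omega(r)$, this reads
$$
\Big(\frac r{\omega(r)}\Big)^{\frac{n-2}2}\frac{m'}m\le C .
$$
Both $\log r$ and $\log m-\log r=\log\omega(r)$ are nondecreasing in
$\lambda$. Hence $\log r$ is locally Lipschitz, and $r'/r\le m'/m$ almost
everywhere. Integration in $\lambda$ yields
$$
\int_0^\rho\Big(\frac r{\omega(r)}\Big)^{\frac{n-2}2}\frac{dr}r
\le C(\lambda_1-\lambda_0).
$$
\eop

\noindent{\bf Proof of Theorem \ref{reg}.} We may absorb $\beta$ into $g$.
For $z\in M$, let $u_z$ be the branch of $u$ through $z$ on the largest
open ball in $D\setminus\Gamma$ centered at $\pi(z)$. It is convex. By (F4)
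it is enough to prove local strict convexity. If this fails, there are
$z\in M$ and an affine function $\ell$ such that $u_z\ge\ell$, with
equality on a nondegenerate segment containing $x=\pi(z)$.

\smallskip
{\it Step 1. $\ell\le g$ on $\Gamma$.} Choose $\theta_0\in(0,1)$ so small
that the points $x+\theta(q-x)$, for $q\in\Gamma$ and
$0\le\theta\le\theta_0$, lie in the domain of $u_z$. Given $q\in\Gamma$,
take $q_j\to q$ such that the segments $[x,q_j]$ miss $\Gamma$. The
function $u$ is convex on their lifts starting at $z$, and its values at
the far ends tend to $g(q)$, whichever sheets these ends are on. Therefore
\begin{equation}\label{chord}
0\le(u_z-\ell)\big(x+\theta(q-x)\big)\le\theta\,(g-\ell)(q),
\qquad q\in\Gamma,\ 0<\theta\le\theta_0 .
\end{equation}

\smallskip
{\it Step 2. The point $x$ lies in the convex hull of
$P=\{p\in\Gamma\ |\ g(p)=\ell(p)\}$.} Let $N$ be the set of $w\in M$ such
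that $u_w\ge\ell$, with equality on a nondegenerate segment containing
$\pi(w)$. This set is closed. Indeed, let $w_j\in N$ tend to $w$, with
$w_j\ne w$. For large $j$ the convex function $u_w-\ell$ has a local, hence
global, minimum $0$ at $\pi(w_j)$. It then vanishes at $\pi(w)$, and so on
$[\pi(w_j),\pi(w)]$.

Let $F$ be the closure of $\pi(N)$ in $\R^n$. Because the cover is finite,
$F\setminus\pi(N)\subset\Gamma\cup\partial D$. By (F3), each point of
$\pi(N)$ is the midpoint of a nondegenerate segment in $\pi(N)$. The
extreme points of the convex hull of the compact set $F$ therefore lie in
$F\cap(\Gamma\cup\partial D)$. Since $x\in F$ and $F\cap\Gamma\subset P$,
it remains to show that $F\cap\partial D=\emptyset$.

This is the usual boundary argument; see \cite{C1} and \cite{JX}. Let
$\xi\in F\cap\partial D$, and let $B$ be a small ball about $\xi$. For some
$i$, the set $N$ contains points $(x_j,i)$ with $x_j\in D\cap B$ and
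$x_j\to\xi$. Then $v=u(\cdot,i)-\ell$ is convex and nonnegative on
$\overline D\cap B$, and it vanishes at $x_1$ and at $\xi$. On $\partial D$
it is $C^{1,\alpha}$ with a local minimum at $\xi$. So
$v\le Cr^{1+\alpha}$ on the convex hull of $x_1$ and
$\partial D\cap B_r(\xi)$. This set has volume at least $cr^{n-1}$, and
(F2) gives $r^{n-1}\le Cr^{n(1+\alpha)/2}$. For small $r$ this contradicts
$\alpha>1-\frac2n$.

\smallskip
{\it Step 3. Transversality.} Since $x\notin\Gamma$, the set $P$ has at
least two points. Choose $p\in P$ which is not the exceptional point in
(H1), let $\gamma$ be as there, and put $E=D\gamma(0)$. There is an affine
$\ell_p$ satisfying (\ref{lp}). Under the first alternative of (H2) we take
$\ell_p(q)=\ell(q)+\nu\cdot(q-p)$, where $\nu$ is an outer normal to the
strictly convex domain at $p$.

Both $(g-\ell)\circ\gamma$ and $(g-\ell_p)\circ\gamma$ have minimum $0$ at
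the origin, so their gradients vanish there. Thus $\ell=\ell_p$ on
$p+E\R^{n-2}$, and
\begin{equation}\label{taylor}
(g-\ell)(\gamma(y))\le C\psi(|y|),\qquad
|\gamma(y)-p-Ey|\le C\psi(|y|).
\end{equation}
On the other hand $\ell>\ell_p$ on $P\setminus\{p\}$, so
$\ell(x)>\ell_p(x)$ by Step 2. Hence $p-x\notin E\R^{n-2}$.

\smallskip
{\it Step 4. Conclusion.} Let $v=u_z-\ell$, which is locally Lipschitz. For
$\theta_0/2\le\theta\le\theta_0$ and small $y$, we use (\ref{chord}) with
$q=\gamma(y/\theta)$, together with (\ref{taylor}), to get
$$
v\big(x+\theta(p-x)+Ey\big)
\le v\big(x+\theta(q-x)\big)+C\psi(|y|/\theta)\le C\psi(|y|).
$$
By Step 3 there is a vector $e$ for which the affine map
$$
(t,y,s)\mapsto x+\big(t+\tfrac34\theta_0\big)(p-x)+Ey+se
$$
is invertible. In these coordinates $v$ satisfies the hypotheses of Lemma
\ref{osgood}, with another constant $a>0$. This contradicts (\ref{O}). \eop

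Taking $G=b^{1/n}|x|^2$ and $\omega(r)=r$, we obtain a classical version of
\cite[Theorem 1.1]{CL}, with no condition on the size of the data.

\begin{cor}\label{cor}
Let $\Gamma$ be a finite union of compact $(n-2)$-dimensional $C^{1,1}$
submanifolds without boundary, and let $M$ be any finite cover of
$D\setminus\Gamma$. Let $\partial D$ and $\varphi_i$ be as in Theorem
\ref{reg}, and let $f\in C^\infty(M)$, $0<a\le f\le b$. Then there is a
bounded locally convex $u\in C^\infty(M)\cap C^0(M\cup\partial'M)$ with
$\det(D^2u)=f$ in $M$ and $u=\varphi_i$ on $\partial D\times\{i\}$.
\end{cor}

\noindent\underline{Example 1.} Suppose in addition that $\Gamma$ lies on
the boundary of a smooth uniformly convex domain, with outer unit normal
$\nu$. Then every $g\in C^{1,1}(\R^n)$ is admissible. Indeed, for large $A$,
$$
G(x)=\sup_{p\in\Gamma}\Big\{g(p)+\big(\nabla g(p)+A\nu(p)\big)\cdot(x-p)
+b^{1/n}|x-p|^2\Big\}
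$$
equals $g$ on $\Gamma$, and $G-b^{1/n}|x|^2$ is convex. So (\ref{P}) has a
smooth solution for $\beta\ge\beta_*$ and no solution for $\beta<\beta_*$.
The setting of \cite[Theorem 2.1]{CL} is the case where $\Gamma$ is a
hyperplane section, $g=0$, $\beta=0$ and $\varphi_i>\max_{\partial D}G$.

\begin{rem}\rm
If $D$ is smooth and uniformly convex, the $\varphi_i$ are smooth, and $f$
is smooth up to $\partial'M$, then the solutions in Theorem \ref{reg} are
in $C^\infty(M\cup\partial'M)$. This is a local matter. By Savin
\cite[Theorem 1.2 and Section 7]{S}, a solution with H\"older continuous
right hand side between positive constants satisfies a $C^{2,\alpha}$
estimate at boundary points where the domain is uniformly convex and the
boundary and the data are $C^3$. One applies this to $u(\cdot,i)$ in the
intersection of $D$ with a small ball, and then uses Schauder theory.
\end{rem}

\section{Singular solutions when $\Gamma$ is less smooth}

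Let $D\supset\overline{B_1}$, and write $x=(t,y,s)$ as before. Put
$\Psi(r)=\int_0^r\omega$. By concavity of $\omega$ we have
$\frac12\psi\le\Psi\le\psi$, and $y\mapsto\Psi(|y|)$ is $C^{1,\omega}$. For
$\eta\ge0$ let
$$
\Gamma_\eta=\{x\in\partial B_1\ |\ s=-\eta\Psi(|y|)\},\qquad
J=\{(t,0,0)\ |\ |t|<1\}.
$$
The set $\Gamma_\eta$ is a graph over the boundary of the convex body
$\{t^2+|y|^2+\eta^2\Psi(|y|)^2\le1\}$. It is therefore a $C^{1,\omega}$
sphere of dimension $n-2$ which spans a disc, and it tends to the equator
$\Gamma_0$ as $\eta\to0$. The open segment $J$ misses $\Gamma_\eta$ and has
its ends on it.

\begin{thm}\label{sing}
Suppose that (\ref{O}) fails, and let $b>0$ and $\eta>0$. There are
constants $C_1$ and $\Lambda$ with the following property. Let either

(i) $\Gamma=\Gamma_\eta$ and $g=0$, or

(ii) $\Gamma=\Gamma_0$ and $g=C_1\Psi(|y|)$.

\noindent Then (H1) and (H2) hold. However, for every finite cover $M$,
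every $f\le b$ as in Section 1 and all $\varphi_i\ge\Lambda$, the unique
solution of (\ref{P}) with $\beta=0$ vanishes on $\pi^{-1}(J)$. In
particular it is not $C^2$ near any point of $\pi^{-1}(J)$.
\end{thm}

\noindent{\bf Proof.} Fix $R$ with $\overline D\subset B_R$. We first
construct a convex function $W$ on $B_R$ with
\begin{equation}\label{W}
\det(D^2W)\ge b,\qquad 0\le W\le C_1\big(\Psi(|y|)+|s|\big).
\end{equation}
It will be a sum of rescalings of one convex function, a device used for a
different purpose in \cite{M1}.

Let $\kappa=\frac{n-2}2$, and for $j\ge0$ let
$$
r_j=2^{-j},\qquad
L_j=\min_{0\le i\le j}2^{\frac{j-i}n}\,\frac{\omega(r_i)}{r_i}.
$$
Since $\omega(r)/r$ is nonincreasing, we have
$L_j\le L_{j+1}\le2^{1/n}L_j$. Since (\ref{O}) fails,
$$
\sum_jL_j^{-\kappa}\le\sum_i\Big(\frac{r_i}{\omega(r_i)}\Big)^\kappa
\sum_{l\ge0}2^{-\kappa l/n}<\infty .
$$
Put $m_j=L_jr_j^2$ and $s_j=L_j^{n/2}r_j^2$. Then
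\begin{equation}\label{scales}
m_j^n=r_j^{2(n-2)}s_j^2,\qquad \frac{m_j}{s_j}=L_j^{-\kappa},\qquad
2\le\frac{s_j}{s_{j+1}}\le4 .
\end{equation}
For $|t|\le R$ and $Y\in\R^{n-1}$ let
$$
\Phi(t,Y)=\Big(\sqrt{1+R^{-2}t^2+|Y|^2}-2\Big)_+ .
$$
This function is convex, is $1$-Lipschitz in $Y$, and vanishes for
$|Y|\le1$. For $|Y|\ge2$ it is smooth with positive definite Hessian.
Define
$$
W_0(x)=\sum_{j\ge0}m_j\Phi(t,Y_j),\qquad
Y_j=\Big(\frac y{r_j},\frac s{s_j}\Big).
$$
The numbers $L_jr_j$ decrease geometrically and are at most $\omega(r_j)$.
Hence
$$
0\le W_0\le|y|\sum_{r_j<|y|}L_jr_j+|s|\sum_jL_j^{-\kappa}
\le C\big(\psi(|y|)+|s|\big).
$$
In particular $W_0$ is finite and convex.

Let $x\in B_R$ with $(y,s)\ne0$. By (\ref{scales}),
$2|Y_j|\le|Y_{j+1}|\le4|Y_j|$. The first $j$ with $|Y_j|\ge2$ therefore
satisfies $|Y_j|\le\max\{8,|Y_0|\}\le C$. At $x$, the $j$-th term of the sum
has Hessian determinant
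$$
m_j^nr_j^{-2(n-2)}s_j^{-2}\det(D^2\Phi)(t,Y_j)
=\det(D^2\Phi)(t,Y_j)\ge c>0 .
$$
The sum of the other terms is convex, so $\det(D^2W_0)\ge c$ almost
everywhere. By (F1), a multiple $W$ of $W_0$ satisfies (\ref{W}).

In case (i) let $\lambda=C_1(1+\eta)/\eta$. Then $W+\lambda s\le0$ on
$\Gamma_\eta$, and we set
$$
G=\max\big\{b^{1/n}(|x|^2-1),\ W+\lambda s\big\}.
$$
In case (ii) we set
$$
G=\max\big\{b^{1/n}(|x|^2-1)+C_1\Psi(|y|),\ W\big\}.
$$
In both cases $G$ is convex, $\det(D^2G)\ge b$, $G=g$ on $\Gamma$, and
$G=0$ on $J$. Take $\Lambda\ge\max_{\partial D}G$. By Theorem \ref{ex} the
solution exists, and $u\ge0$ on $\pi^{-1}(J)$. On each lift of $J$ it is
convex and tends to $0$ at both ends, so it vanishes. A $C^2$ solution
would have $u_{tt}>0$. \eop

\noindent\underline{Example 2.} Hypothesis (H2) cannot be dropped, even for
smooth plane curves and smooth data. Let $n=3$. Let $\Gamma\subset D$ be a
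smooth simple closed curve in $\{s=0,\ y\ge0\}$ which meets $\{y=0\}$ only
at $(\pm1,0,0)$, and near these points is the graph
$y=\exp(-(t\mp1)^{-2})$. For small $\epsilon>0$ and large $A$, the
Pogorelov-type function $G=A(1+\epsilon t^2)(y^2+s^2)^{2/3}$ is convex in
$D$ with $\det(D^2G)\ge b$, and $g=G|_\Gamma$ is $C^\infty$. As above, the
solution with $\beta=0$ and large $\varphi_i$ vanishes on $\pi^{-1}(J)$.

\begin{rem}\rm
Theorem \ref{sing} concerns prescribed values on $\Gamma$. We do not know
whether Corollary \ref{cor}, where these values may be chosen freely, holds
for much rougher $\Gamma$.
\end{rem}

\section{Finitely valued solutions in the whole space}

We now take $D=\R^n$, with $\Gamma$, $M$ and $f$ otherwise as in Section 1.
We assume that $K\subset B_{R_0}$ and that $f=1$ outside
$\pi^{-1}(B_{R_0})$. Let $Q_1,\dots,Q_k$ be convex quadratic polynomials
with $\det(D^2Q_i)=1$. The problem is
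\begin{equation}\label{PG}
\left\{
\begin{array}{ll}
\det(D^2u)=f&\mbox{in } M,\\
u(x,i)=Q_i(x)+O(|x|^{2-n})&\mbox{as }|x|\to\infty,\ 1\le i\le k,\\
u(z)\to g(p)-\beta&\mbox{as }\pi(z)\to p\in\Gamma .
\end{array}\right.
\end{equation}
It was solved in \cite[Theorem 4.1]{CL} for planar convex $\Gamma$, $g=0$
and large $\beta$. For the single-valued exterior Dirichlet problem, an
alternative like the one below is due to Li and Lu \cite{LL}.

\begin{thm}\label{global}
Let $g=G|_\Gamma$, where $G$ is convex in $\R^n$ and $\det(D^2G)\ge b$.
There is $\beta_*\in\R$ such that (\ref{PG}) has a locally convex solution
if and only if $\beta\ge\beta_*$, and the solution is unique. If (H1), (H2)
and (\ref{O}) hold and $f\in C^\infty(M)$, then $u\in C^\infty(M)$ for
every $\beta\ge\beta_*$.
\end{thm}

\noindent{\bf Proof.} We use the radial barriers of \cite{CL}. Write
$Q_i=\frac12\rho_i^2+c_i$, where $\rho_i(x)=|A_ix+b_i|$ and $\det A_i=1$.
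For $\tau\in\R$ let
$$
w_\tau(r)=\frac{r^2}2-\int_r^\infty
\big[(\sigma^n+\tau)_+^{1/n}-\sigma\big]\,d\sigma
=\frac{r^2}2+O(r^{2-n}).
$$
The function $w_\tau(\rho_i)$ is convex. For $\tau>0$ its Hessian
determinant is $1$ where $\rho_i>0$. For $\tau<0$ it is $C^1$, it equals a
constant $c(n)|\tau|^{2/n}>0$ on $\{\rho_i\le|\tau|^{1/n}\}$, and its
Hessian determinant is $1$ elsewhere. Fix $R$ such that $\rho_i<R$ on
$\overline{B_{R_0}}$ for all $i$.

There is $\Lambda_0$ such that for each $\Lambda\ge\Lambda_0$ we can choose
$\tau_i\le-R^n$ with $c(n)|\tau_i|^{2/n}+c_i=\Lambda$. The functions
$w_{\tau_i}(\rho_i)+c_i$ then fit together to form a supersolution
$\overline u_\Lambda$ on $M$, equal to $\Lambda$ above
$\overline{B_{R_0}}$.

For large $\beta$ choose instead $\tau_i>0$ with
$$
w_{\tau_i}(R)+c_i=\min_{\{\rho_i\le R\}}G-\beta-1 .
$$
As $\beta\to\infty$ we have $\tau_i\to\infty$, and
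$w_{\tau_i}(2R)-w_{\tau_i}(R)\ge R\tau_i^{1/n}$. So for large $\beta$ the
function $w_{\tau_i}(\rho_i)+c_i$ lies strictly below $G-\beta$ on
$\{\rho_i\le R\}$ and strictly above it on $\{\rho_i=2R\}$. On the $i$-th
sheet take the larger of the two in $\{\rho_i\le2R\}$, and the former
outside. This defines a subsolution, equal to $G-\beta$ above $B_{R_0}$,
which satisfies the last two conditions of (\ref{PG}).

Suppose that, for some $\beta$, a subsolution $\underline u$ satisfies
these two conditions. Take $\Lambda\ge\max\{\Lambda_0,\max g-\beta\}$. By
Lemma \ref{perron}(i), every $v\in\mathcal S$ satisfies
$v\le\overline u_\Lambda$. Then (\ref{lip}) follows as before, with
$B_{R_0}$ in place of $D$. So Lemma \ref{perron}(ii) gives a unique
solution $u_\beta$, and it lies between $\underline u$ and
$\overline u_\Lambda$. As in Theorem \ref{ex}, the set $I$ of those $\beta$
for which (\ref{PG}) is solvable is an interval, unbounded above.

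We claim that $\max g-\beta<\Lambda_0$ for $\beta\in I$. Otherwise put
$\Lambda=\max g-\beta=g(p)-\beta$, so that $u_\beta\le\Lambda$ above
$B_{R_0}$. Let $x=\pi(z)$ be close to $p$, and take $p_j\to p$ on lines
through $x$ that miss $\Gamma$. Convexity on the lifts of $[x,2p_j-x]$
gives $2\Lambda\le u_\beta(z)+\Lambda$ in the limit. Thus
$u_\beta\equiv\Lambda$ above a neighborhood of $p$, which contradicts
$f>0$.

Hence $\beta_*=\inf I$ is finite. For $\beta,\beta'\in(\beta_*,\beta_*+1)$
we have $|u_\beta-u_{\beta'}|\le|\beta-\beta'|$ and
$u_{\beta_*+1}\le u_\beta\le\overline u_{\Lambda_0}$. So the uniform limit
of $u_\beta$ as $\beta\downarrow\beta_*$ solves (\ref{PG}).

The proof of Theorem \ref{reg} gives the regularity. The set $F$ in Step 2
is bounded because $u$ grows quadratically, and there is no outer boundary
to consider. \eop

\section{Smooth infinitely valued solutions with a triple point}

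Let $\Gamma$ be a nonempty compact subset of the hyperplane
$\Pi=\{x_n=0\}$ with $\mathcal H^{n-1}(\Gamma)=0$. Suppose that
$\Pi\setminus\Gamma$ has finitely many bounded components
$\Sigma_1,\dots,\Sigma_l$, and call the unbounded one $\Sigma_0$. Assume
(H1) for $g=\frac12|x|^2$, with $\omega$ satisfying (\ref{O}). The model
case is a circle together with three radii in $\R^3$. The center is then
the exceptional point.

Let $T_1,\dots,T_l$ be linear maps of determinant $1$ fixing $\Pi$
pointwise, and let $T_0$ be the identity. Thus $T_jx=x+x_nd_j$ with
$d_j\in\Pi$, and these maps commute. Let $M$ be the universal cover of
$\R^n\setminus\Gamma$. Cutting along $\Sigma_1,\dots,\Sigma_l$ divides it
into sheets indexed by the free group on generators
$\sigma_1,\dots,\sigma_l$. An upward crossing of $\Sigma_j$ leads from the
sheet $\sigma$ to the sheet $\sigma\sigma_j$. Let $T$ be the homomorphism
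with $T(\sigma_j)=T_j$.

\begin{thm}\label{triple}
Let $Q$ be a convex quadratic polynomial with $\det(D^2Q)=1$. For every
sufficiently large $\beta$ there is a unique locally convex solution of
$\det(D^2u)=1$ on $M$ such that, for all $\sigma$,
$$
u(x,\sigma)=u(T(\sigma)x,1),\qquad
\lim_{x\to p}u(x,\sigma)=\tfrac12|p|^2-\beta\quad(p\in\Gamma),
$$
$$
u(x,\sigma)=Q(T(\sigma)x)+O(|x|^{2-n})\quad\mbox{as }|x|\to\infty .
$$
This solution belongs to $C^\infty(M)$.
\end{thm}

\noindent{\bf Proof.} For $0\le j\le l$ let $O_j=\{x_n\ne0\}\cup\Sigma_j$.
Define a homeomorphism $\Theta_j$ of $O_j$ by $\Theta_jx=x$ for $x_n\le0$
and $\Theta_jx=T_jx$ for $x_n\ge0$. The maps $\Theta_j^{-1}$ form an atlas
on $X=\R^n\setminus\Gamma$ whose transition maps are locally linear with
determinant $1$. A function $u(x,\sigma)=U(T(\sigma)x)$ is a solution on
$M$ exactly when $U$ is a solution on $X$, that is, when each
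$U_j=U\circ\Theta_j$ is a solution in $O_j$.

Following the use of a crease in \cite[Section 6]{CL}, let
$\phi=\frac12|x|^2+A|x_n|$. The derivative $\partial_n(\phi\circ\Theta_j)$
jumps by $2A+d_j\cdot x$ across $\Sigma_j$, and this is positive for large
$A$. So $\phi$ is a locally uniformly convex subsolution on $X$.

Take the barriers of Section 4 with $k=1$, $f=1$ and $G=\phi$. Near $K$
they equal $\phi-\beta$ and $\Lambda$, so they are also a subsolution and a
supersolution on $X$. Each $v\in\mathcal S$ lies below
$\overline u_\Lambda$. It is convex on every open ray that leaves $\Pi$
from a point of $\Gamma$. This gives (\ref{lip}) near $\Gamma$, first off
$\Pi$ and then on $\Pi$ by continuity. Lemma \ref{perron} now gives
existence and uniqueness.

It remains to show that each $U_j$ is locally strictly convex. In either
open half-space, the contact set of $U_j$ with a supporting affine function
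is convex, relatively closed and bounded. The maximum of $|x_n|$ on it is
attained at an extreme point, so by (F3) it is a single point. Strict
convexity can therefore fail only at a point $x\in\Sigma_j$.

At such a point we repeat the proof of Theorem \ref{reg}, with $U_j$ in
place of $u$ and $O_j$ in place of both $M$ and $D\setminus\Gamma$. In Step
1 we take $q_i=q+e_n/i$, so that $[x,q_i]\subset O_j$. In Step 2 the set
$N$ is a bounded, relatively closed subset of $\Sigma_j$, so
$F\setminus N\subset\Gamma$. Steps 3 and 4 are unchanged and give a
contradiction. \eop

\begin{rem}\rm
The monodromy and the asymptotics are those of \cite[Theorem 7.1]{CL}, but
the values on $\Gamma$ are different: there they are affine along the three
edges near the triple point. Other solutions near a trivalent vertex were
obtained from affine spheres by Loftin, Yau and Zaslow \cite{LYZ}.
Single-valued ones appear in \cite{M2} and \cite{RS}.
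\end{rem}

\section{Appendix}

We have used the following facts about a convex function $v$ on a convex
domain.
\begin{itemize}
\item[(F1)] The inequality $\det(D^2v)\ge f$ holds in the sense of
Alexandrov if and only if it holds almost everywhere. It is thus preserved
by maxima, by convex combinations, and by adding convex functions.
Solutions and subsolutions are stable under locally uniform limits. The
comparison principle holds. For bounded $f\ge0$ and continuous boundary
values, the Dirichlet problem is solvable in bounded strictly convex
domains. For continuous $f>0$, Alexandrov and viscosity solutions coincide.
See \cite{G} and \cite{TW}.
\item[(F2)] If $\det(D^2v)\ge a>0$ and $|v|\le h$ on a bounded convex set
$S$, then $|S|\le C(n,a)h^{n/2}$. This follows by comparison with a
quadratic polynomial in the John ellipsoid of $S$; see
\cite[Lemma 2.2]{M1}.
\item[(F3)] If $0<a\le\det(D^2v)\le b$ and $\ell$ is a supporting affine
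function, then $\{v=\ell\}$ is a single point or has no extreme point in
the domain \cite{C1}.
\item[(F4)] A strictly convex solution with smooth positive right hand side
is smooth, by \cite{C2} and Schauder theory.
\end{itemize}

Finally we record the form of Perron's method used above. Let $X$ be a
manifold with an atlas whose transition maps are locally affine with
determinant $1$, and let $f\in C^0(X)$ be positive. We write
$z\to\partial X$ when $z$ leaves every compact subset of $X$.

\begin{lem}\label{perron}
Suppose that $X$ carries a locally uniformly convex function $\phi$.

(i) If $v$ is a subsolution, $w$ is a supersolution, and
$\limsup_{z\to\partial X}(v-w)\le0$, then $v\le w$.

(ii) Let $\underline u$ be a subsolution, let $\mathcal S$ be the class of
subsolutions $v$ with $\limsup_{z\to\partial X}(v-\underline u)\le0$, and
let $u=\sup_{\mathcal S}v$. If $u$ is finite and
$\limsup_{z\to\partial X}(u-\underline u)\le0$, then $u$ is the unique
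solution with $u-\underline u\to0$ as $z\to\partial X$.
\end{lem}

\noindent{\bf Proof.} (i) Suppose that $v-w>2\delta>0$ somewhere. The set
$\{v-w\ge\delta\}$ is compact. For small $\epsilon>0$ the maximum of
$v-w+\epsilon\phi$ over it is attained at an interior point $x_0$. In a
chart about $x_0$, the function $\phi-c|x-x_0|^2$ is convex for some $c>0$.
Then $\tilde v=v+\epsilon(\phi-c|x-x_0|^2)$ is a subsolution, and
$\tilde v-w$ has a strict local maximum at $x_0$. This contradicts the
comparison principle in a small ball.

(ii) The function $u$ is convex in coordinate balls, and $\mathcal S$ is
closed under maxima. So $u$ is the locally uniform limit of an increasing
sequence in $\mathcal S$, and $u\in\mathcal S$. Replace $u$ in a small
coordinate ball by the solution with the same boundary values. The new
function is continuous, is at least $u$, and has a local supporting plane
at every point. It is therefore locally convex, and by (F1) it belongs to
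$\mathcal S$. Hence it equals $u$, and $u$ is a solution. Since
$u\ge\underline u$, we have $u-\underline u\to0$. Uniqueness follows from
(i). \eop

\end{document}
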